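\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\renewcommand{\vec}{\mathbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\W}{d_{\mathrm{W}}}
\newcommand{\nv}{n_{\mathrm{v}}}
\newcommand{\samp}[1]{\langle #1\rangle}
\newcommand{\gq}[1]{[#1]_k^{\mathrm{gq}}}
\DeclareMathOperator{\tr}{tr}

\title{An elementary analysis of stochastic Lanczos quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic Lanczos quadrature (SLQ) estimates the eigenvalue distribution of an $n\times n$ symmetric matrix from $k$ Lanczos steps on each of $\nv$ random unit vectors.
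Chen, Trogdon and Ubaru proved that its Wasserstein error is at most $t$ times the width of the spectrum, except with probability less than $\eta$, once $k>12t^{-1}+\frac12$ and $\nv>4(n+2)^{-1}t^{-2}\ln(2n\eta^{-1})$.
We give a short, self-contained proof of this theorem, constants included.
It uses neither Jackson's theorem nor the dual form of the Wasserstein distance, and it quotes no concentration inequality.
The main step is an induction on linear factors that traps the step function between two polynomials differing by the Fej\'er kernel.
\end{abstract}

\section{Introduction}

Let $\vec A$ be a real symmetric $n\times n$ matrix with eigenvalues $\lambda_1,\dots,\lambda_n$.
Its cumulative empirical spectral measure (CESM) is the distribution function
\[
\Phi(x):=\frac1n\sum_{j=1}^n\one[\lambda_j\le x]=\frac1n\tr\one[\vec A\le x],
\]
where $\one[\vec A\le x]$ is the orthogonal projector onto the span of the eigenvectors with eigenvalue at most $x$.
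Estimates of $\Phi$ built from matrix-vector products are used when $\vec A$ is too large to diagonalize, for instance in physics \cite{LSY} and in the study of neural network Hessians \cite{GKX}.
The basic guarantee for one such estimator, stochastic Lanczos quadrature (SLQ), is Theorem~1 of Chen, Trogdon and Ubaru \cite{CTU}.
The purpose of this paper is to simplify its proof.

\subsection{Stochastic Lanczos Quadrature}

A unit vector $\vec v$ determines the \emph{weighted CESM}
\[
\Psi[\vec A,\vec v](x):=\vec v^\T\one[\vec A\le x]\vec v .
\]
This is a probability distribution function supported on the spectrum of $\vec A$, and its $j$-th moment is $\vec v^\T\vec A^j\vec v$.
Given positive integers $\nv$ and $k$, SLQ proceeds as follows.
\begin{enumerate}
\item Draw $\vec v_1,\dots,\vec v_{\nv}$ independently and uniformly from the unit sphere. Write $\Psi_i:=\Psi[\vec A,\vec v_i]$.
\item Let $\vec T_i$ be the tridiagonal matrix from $k$ Lanczos steps on $\vec A,\vec v_i$. Form the Gaussian quadrature rule $\gq{\Psi_i}:=\Psi[\vec T_i,\vec e]$, where $\vec e=(1,0,\dots,0)^\T$.
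\item Return the average $\samp{\gq{\Psi_i}}$ of these rules.
\end{enumerate}

\subsection{Discussion of results}

As in \cite{CTU}, we split the error into a quadrature part and a sampling part.
The simplification lies in how each part is bounded.

For the quadrature part, \cite{CTU} passes by duality to a Lipschitz test function and quotes Jackson's theorem.
The usual proof of that theorem moves to the circle and constructs a positive kernel of degree $k$ whose first absolute moment is $O(1/k)$ \cite{Rivlin}.
The simplest positive kernel, Fej\'er's, misses this by a logarithm.
We compare the two distribution functions point by point instead, so the only function to approximate is the step function.
Lemma~\ref{lem:step} shows that any real-rooted polynomial with value $1$ at the origin can serve as the bound on its approximation error.
The Fej\'er kernel is such a polynomial, and the only estimate we need is of its total mass.

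For the sampling part, \cite{CTU} identifies the law of $\Psi_i(x)$ as a beta distribution, quotes the sub-Gaussian bound of Marchal and Arbel \cite{MA}, and takes a union bound over the spectrum.
We apply the divergence theorem once and then average over $x$.

The resulting bound, \eqref{eq:main} below, is somewhat stronger than the original: it has no $n$ inside the logarithm in the sample count.

\subsection{Related work}

The argument by duality and Jackson's theorem appears earlier in Kong and Valiant \cite{KV}.
Braverman, Krishnan and Musco \cite{BKM} extended it to approximately matching Chebyshev moments, and their bound was sharpened in \cite{MMRS}.
Later treatments of SLQ \cite{CTU2,BJMMR,Chen} take this route, as does the recent survey \cite[Corollary~9.3]{EKN}.
It covers other algorithms too, but it still rests on Jackson's theorem, together with decay estimates for Chebyshev coefficients and trace estimation bounds.

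Trapping a step function between polynomials is an idea of Chebyshev, Markov and Stieltjes.
When $r$ is the square of a Lagrange basis polynomial, Lemma~\ref{lem:step} is their lemma, usually proved by Hermite interpolation and a count of the zeros of a derivative.
Feldheim and Sodin \cite{FS} present that proof and use it in place of kernel smoothing to obtain the Erd\H os--Tur\'an inequality; theirs is the closest precedent for our approach that we know.
Inequalities of this type also give the a posteriori bounds of \cite{CTU}, though they are not used there for the a priori theorem.
One-sided approximation in $L^1$ at rate $1/k$ goes back to Freud \cite{Freud}, and $L^1$ approximation was applied to Gaussian quadrature by DeVore and Scott \cite{DS}.
The Fej\'er kernel occurs as the error bound in Vaaler's approximation of the sawtooth function \cite{Vaaler}, and Holt and Vaaler \cite{HV} interpolate the sign function at the zeros of real-rooted entire functions by means of Laplace transforms.
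We therefore claim no novelty for the statement of Lemma~\ref{lem:step}.
What we have not seen elsewhere is its proof, which reads the Neville--Aitken interpolation recursion as a convex combination, and its use for the a priori analysis of SLQ.

Identity \eqref{eq:stein} is a case of the Stein identity for the beta distribution \cite{Dobler}, derived here directly on the sphere.
Turning such an identity into a sub-Gaussian bound is a standard device; see \cite{NV}, and \cite{Saumard} for the beta case.

\subsection{Preliminaries}

We keep the notation of \cite{CTU}.
Angle brackets denote the average over $i=1,\dots,\nv$, and $I[\vec A]:=\lambda_{\max}-\lambda_{\min}$ is the width of the spectrum.
We identify a probability measure with its right-continuous distribution function.
The Wasserstein distance is
\[
\W(\mu,\nu):=\int_\R|\mu(x)-\nu(x)|\dd x .
\]
If $\mu$ and $\nu$ are supported in $[a,b]$, the integrand vanishes outside $[a,b]$.
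As in \cite{CTU}, arithmetic is exact.

\section{The Lanczos algorithm}

Run for $k$ steps from a unit vector $\vec v$, the Lanczos algorithm produces a matrix $\vec Q$ whose columns are an orthonormal basis of $\operatorname{span}(\vec v,\vec A\vec v,\dots,\vec A^{k-1}\vec v)$, with $\vec Q\vec e=\vec v$.
It returns $\vec T=\vec Q^\T\vec A\vec Q$.
If the span has dimension less than $k$, the algorithm stops early and this description still holds.
We need only the following classical fact \cite{GM}.

\begin{lemma}\label{lem:lanczos}
The distributions $\Psi[\vec A,\vec v]$ and $\Psi[\vec T,\vec e]$ are supported in $[\lambda_{\min},\lambda_{\max}]$ and have the same moments through degree $2k-1$.
\end{lemma}

\begin{proof}
Each eigenvalue of $\vec T$ is a Rayleigh quotient of $\vec A$, which gives the first claim.
For $0\le j<k$ we have $\vec A^j\vec v=\vec Q\vec Q^\T\vec A^j\vec v$, and hence $\vec A^j\vec v=\vec Q\vec T^j\vec e$ by induction on $j$.
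So for $0\le j,l<k$,
\[
\vec v^\T\vec A^{j+l+1}\vec v=(\vec Q\vec T^j\vec e)^\T\vec A(\vec Q\vec T^l\vec e)=\vec e^\T\vec T^{j+l+1}\vec e. \qedhere
\]
\end{proof}

\section{Results}

The second assertion of the following theorem is \cite[Theorem~1]{CTU}.

\begin{theorem}\label{thm:main}
For all positive integers $\nv,k$ and all $s>0$, the output of SLQ satisfies
\begin{equation}\label{eq:main}
\PP\Big[\W\big(\Phi,\samp{\gq{\Psi_i}}\big)>\Big(s+\frac\pi k\Big)I[\vec A]\Big]\le2\exp(-n\nv s^2).
\end{equation}
In particular, let $0<\eta<1$ and $t>0$. If $\nv>4(n+2)^{-1}t^{-2}\ln(2n\eta^{-1})$ and $k>12t^{-1}+\frac12$, then
\begin{equation}\label{eq:ctu}
\PP\Big[\W\big(\Phi,\samp{\gq{\Psi_i}}\big)>t\,I[\vec A]\Big]<\eta .
\end{equation}
\end{theorem}

The terms $s$ and $\pi/k$ come from the next two statements.

\begin{proposition}\label{prop:sample}
For all $s>0$,
\[
\PP\big[\W(\Phi,\samp{\Psi_i})>s\,I[\vec A]\big]\le2\exp(-n\nv s^2).
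\]
\end{proposition}

\begin{proposition}\label{prop:moments}
If probability distributions $\mu$ and $\nu$ supported in $[a,b]$ have the same moments through degree $2k-2$, then $\W(\mu,\nu)\le\pi(b-a)/k$.
\end{proposition}

\section{Analysis and proofs}

\subsection{Weighted CESM}

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
Fix $x,\tau\in\R$ and let $\vec P=\one[\vec A\le x]$. For $\vec y\ne\vec 0$ put
\[
X(\vec y)=\frac{\vec y^\T\vec P\vec y}{\vec y^\T\vec y},\qquad h(\vec y)=e^{\tau(X(\vec y)-\Phi(x))}.
\]
Since $\nabla X=2(\vec P\vec y-X\vec y)/\vec y^\T\vec y$, $\vec P^2=\vec P$ and $\tr\vec P=n\Phi(x)$,
\[
\operatorname{div}(h\,\vec P\vec y)=\big(n\Phi(x)+2\tau X(1-X)\big)h .
\]
This function is constant along rays, so it has the same mean over the unit ball as over the unit sphere.
On the sphere, whose area is $n$ times the volume of the ball, the field $h\,\vec P\vec y$ has normal component $Xh$.
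The field is $O(\|\vec y\|)$ at the origin, so the divergence theorem applies.
With $X$ and $h$ evaluated at a uniform unit vector, it gives
\begin{equation}\label{eq:stein}
\EE\big[(X-\Phi(x))h\big]=\frac{2\tau}{n}\,\EE\big[X(1-X)h\big].
\end{equation}
Let $M(\tau)=\EE[h]$. The left side of \eqref{eq:stein} is $M'(\tau)$, and $0\le X(1-X)\le\frac14$.
Thus $|(\ln M)'(\tau)|\le|\tau|/(2n)$, and $M(0)=1$ gives $M(\tau)\le e^{\tau^2/(4n)}$ for all real $\tau$.

The variables $\Psi_i(x)=X(\vec v_i)$ are independent and $e^{|z|}\le e^z+e^{-z}$, so for $\tau>0$,
\[
\EE\, e^{\tau|\samp{\Psi_i(x)}-\Phi(x)|}\le M(\tau/\nv)^{\nv}+M(-\tau/\nv)^{\nv}\le2e^{\tau^2/(4n\nv)}.
\]
If $I[\vec A]=0$, the distance is zero and there is nothing to prove.
Otherwise, average over $x\in[\lambda_{\min},\lambda_{\max}]$ and use the convexity of the exponential to get
\[
\EE\, e^{\tau\W(\Phi,\samp{\Psi_i})/I[\vec A]}\le2e^{\tau^2/(4n\nv)}.
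\]
Markov's inequality with $\tau=2n\nv s$ finishes the proof.
\end{proof}

\subsection{Gaussian quadrature}

\begin{lemma}\label{lem:step}
Let $r(u)=\prod_{j=1}^d(1+c_ju)$ with $c_1,\dots,c_d$ real.
There are a polynomial $p$ of degree at most $d$ and a function $f:\R\to[0,1]$ such that
\[
\one[u\le0]=p(u)+f(u)r(u)\qquad\text{for all }u\in\R .
\]
\end{lemma}

\begin{proof}
If every $c_j\le0$, then $r\ge1$ for $u\le0$. Take $p=0$, with $f=1/r$ for $u\le0$ and $f=0$ for $u>0$.
If every $c_j\ge0$, then $r\ge1$ for $u>0$. Take $p=1-r$, with $f=1$ for $u\le0$ and $f=1-1/r$ for $u>0$.

These cases include $d\le1$, and we continue by induction on $d$.
In the remaining case we may assume $c_1<0<c_2$.
Then the constant $1$ is a convex combination $\alpha_1\ell_1+\alpha_2\ell_2$ of the two factors $\ell_j(u)=1+c_ju$.
The induction hypothesis for $r/\ell_j$, multiplied through by $\ell_j$, reads
\[
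\ell_j\,\one[u\le0]=\ell_jp_j+f_jr\qquad(j=1,2),
\]
with $\deg p_j\le d-1$ and $0\le f_j\le1$.
Add these two identities with weights $\alpha_1$ and $\alpha_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
The case $a=b$ is trivial, so after an affine change of variable we may take $[a,b]=[0,1]$.
Let $r$ be the Fej\'er kernel in the variable $u=\sin\theta$:
\[
r(u):=\prod_{j=1}^{k-1}\Big(1-\frac{u^2}{\sin^2(j\pi/k)}\Big),
\qquad
r(\sin\theta)=\Big(\frac{\sin k\theta}{k\sin\theta}\Big)^2=\frac1{k^2}\Big|\sum_{j=0}^{k-1}e^{2\mathrm{i}j\theta}\Big|^2 .
\]
To check the product formula, note that $\sin k\theta/(k\sin\theta)$ is a polynomial of degree $k-1$ in $\cos\theta$, equal to $1$ at $\theta=0$, with roots $z_j=\cos(j\pi/k)=-z_{k-j}$.
Its square is therefore $\prod_j(\cos^2\theta-z_j^2)/(1-z_j^2)=r(\sin\theta)$.

The polynomial $r$ has $2k-2$ real roots, $r(0)=1$, and $r\ge0$ on $[-1,1]$.
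Lemma~\ref{lem:step} thus gives a polynomial $p$ of degree at most $2k-2$ with
\[
p(y-x)\le\one[y\le x]\le p(y-x)+r(y-x)\qquad\text{for }x,y\in[0,1].
\]
Integrate in $y$, once against $\mu$ and once against $\nu$.
The moments agree, so $\mu(x)$ and $\nu(x)$ receive the same lower bound and the same upper bound. Hence
\begin{equation}\label{eq:pointwise}
|\mu(x)-\nu(x)|\le\int r(y-x)\dd\mu(y).
\end{equation}
Integrating over $x\in[0,1]$ yields
\[
\W(\mu,\nu)\le\int_{-1}^1r(u)\dd u\le\int_{-\pi/2}^{\pi/2}r(\sin\theta)\dd\theta=\frac\pi k,
\]
where the last step is the orthogonality of the functions $e^{2\mathrm{i}j\theta}$.
\end{proof}

\subsection{Remaining proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lanczos} and Proposition~\ref{prop:moments}, $\W(\Psi_i,\gq{\Psi_i})\le\pi I[\vec A]/k$ for every $i$.
The triangle inequality gives
\[
\W\big(\Phi,\samp{\gq{\Psi_i}}\big)\le\W(\Phi,\samp{\Psi_i})+\pi I[\vec A]/k,
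\]
so \eqref{eq:main} follows from Proposition~\ref{prop:sample}.

For \eqref{eq:ctu} we may assume $n\ge2$, since the error is zero when $n=1$.
Take $s=t/\sqrt2$.
Then $s+\pi/k<(1/\sqrt2+\pi/12)\,t<t$.
Because $n/2\ge(n+2)/4$, the right side of \eqref{eq:main} is at most
\[
2\exp\big(-(n+2)\nv t^2/4\big)<\eta/n<\eta . \qedhere
\]
\end{proof}

\section{Outlook}

We have favored brevity over the best constants.
The sharp form of Jackson's theorem, quoted in \cite{CTU2}, would replace $\pi/k$ in \eqref{eq:main} by $\pi/(4k)$.
In exchange, the present argument shows where the quadrature error lies.
If the spectrum is contained in $[0,1]$, then \eqref{eq:pointwise} with $\mu=\gq{\Psi_i}$ bounds the error of the $i$-th rule at $x\in[0,1]$ by $\vec e^\T r(\vec T_i-x\vec I)\vec e$, which can be computed from the Lanczos output.
It would be interesting to compare this bound in practice with the a posteriori bounds of \cite{CTU}.

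\end{document}
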